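\documentclass[aps,pra,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\begin{document}

\title{Local ohmic quantum dissipation with exact thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which isotropic noise correlations can occur in a translationally invariant Lindblad equation with strictly linear (ohmic) friction and an exactly Maxwellian equilibrium. In two or more dimensions such an equation exists if and only if the spectrum of momentum transfers obeys a Gaussian tail bound. In one dimension a lower bound on the decoherence rate is needed as well. For every allowed correlation function we construct master equations that satisfy detailed balance and thermalize the momentum of a free particle. They exist above a critical temperature $T_c>0$, and no ohmic equation with detailed balance exists below it. We characterize $T_c$ variationally and, in two or more dimensions, locate it explicitly within a factor of six. For Gaussian-smeared noise of length $\ell$, including the Di\'osi-Penrose kernel, $k_BT_c=\hbar^2/8m\ell^2$ exactly. The results are compared with the models of Gallis [Phys. Rev. A {\bf 48}, 1028 (1993)] and with the Dekker and Caldeira-Leggett equations.
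\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A homogeneous medium acts on a quantum Brownian particle in three ways. It damps the momentum, in the simplest case linearly,
\begin{equation}
m\frac{d\langle x\rangle}{dt}=\langle p\rangle,\qquad
\frac{d\langle p\rangle}{dt}=-\gamma\langle p\rangle .
\end{equation}
It drives the momentum distribution to the Maxwell density
\begin{equation}
M_\sigma(p)=(2\pi\sigma^2)^{-d/2}e^{-p^2/2\sigma^2},\qquad \sigma^2=mk_BT,
\end{equation}
where positions and momenta are vectors in $\R^d$. It also destroys coherence between different positions, at a rate set by the spatial correlations of the noise. The equations of Caldeira and Leggett \cite{CL} and Dekker \cite{Dekker} contain no correlation length, and their decoherence rate grows without bound with the separation. Gallis \cite{Gallis} removed this defect with the Lindblad operators
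\begin{equation}
V_k=e^{ik\cdot x}\,[\alpha(k)-\beta(k)\,k\cdot p].
\label{gallis}
\end{equation}
His equations are isotropic, translationally invariant and exactly ohmic, and their noise correlations can be chosen freely. Their temperature, however, is only an effective one, read off from the mean kinetic energy.

Later work has generally obtained either linear friction or thermal equilibrium. Operators of the form (\ref{gallis}) underlie the linear-friction versions of the continuous spontaneous localization (CSL) and Di\'osi-Penrose (DP) collapse models \cite{DiB}, whose steady states were recently found to be non-thermal \cite{Melo}. The friction models of Refs.~\cite{Bondar,Gaida} also miss the thermal state in general. Collisional master equations \cite{Diosi,Vacchini,VH} have the correct equilibrium, but their friction is in general nonlinear. Both properties are known to hold for special kernels. One is the Gaussian kernel of Keilson and Storer \cite{KS}, whose quantum form is the model of Smirne, Vacchini and Bassi \cite{SVB}. Others come from gases of Maxwell molecules \cite{Maxwell}. Our aim is to find all the noise correlations for which both can hold, and to construct the corresponding equations.

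We write $\dot\rho=[H,\rho]/i\hbar+\Delta L[\rho]$ and consider Lindblad dissipators \cite{Lindblad} of the form
\begin{equation}
\Delta L[\rho]=\int\nu(dq)\sum_j\Big(V_{qj}\rho V_{qj}^\dagger-\tfrac12\{V_{qj}^\dagger V_{qj},\rho\}\Big),
\qquad V_{qj}=e^{iq\cdot x/\hbar}L_j(p,q),
\label{form}
\end{equation}
with arbitrary functions $L_j$. This is the general jump term in Holevo's classification of translation-covariant generators \cite{Holevo}. We put $w=\sum_j|L_j|^2$ and absorb a $q$-dependent factor into $\nu$ so that
\begin{equation}
\int M_\sigma(p)\,w(p,q)\,dp=1 .
\label{norm}
\end{equation}
Then $\nu(dq)$ is the rate of momentum transfers $q$ in equilibrium. The correlation function and the decoherence rate are
\begin{equation}
g(r)=\hbar^2\int\cos(q\cdot r/\hbar)\,\nu(dq),\qquad F(r)=\frac{g(0)-g(r)}{\hbar^2}.
\end{equation}
For $L=1$, Eq.~(\ref{form}) describes a random potential with correlations $g(x-y)\delta(t-s)$, as in Ref.~\cite{Gallis}. In general, let $\psi$ be a wave packet with momentum density $M_\sigma$, and let $\psi_r$ be its translate by $r$. Then
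\begin{equation}
{\rm Tr}\big(e^{ip\cdot r/\hbar}\Delta L[\,|\psi_r\rangle\langle\psi|\,]\big)=-F(r),
\end{equation}
so $F$ is the initial rate at which the two packets lose their mutual coherence.

Throughout, $\nu$ is a nonzero finite measure, invariant under $O(d)$, with no atom at $q=0$ and with finite second moment. By Bochner's theorem this covers every nonconstant, isotropic, twice differentiable correlation function, up to an irrelevant additive constant. We write
\begin{equation}
\Gamma=\nu(\R^d),\qquad D=\frac1{2d}\int q^2\,\nu(dq).
\end{equation}
The answer involves two conditions:
\begin{itemize}
\item[(A)] $\int e^{\epsilon q^2}\nu(dq)<\infty$ for some $\epsilon>0$.
\item[(B)] If $d=1$, then $F(r)\ge c\,e^{-Cr^2}$ for some $c,C>0$ and all large $|r|$.
\end{itemize}
We prove the following statements.
\begin{enumerate}
\item If (A) or (B) fails, there is no temperature at which an ohmic equation (\ref{form}) with correlation function $g$ leaves the Maxwell density stationary.
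\item If both hold, there is a critical temperature $0<T_c<\infty$. For every $T>T_c$ there is an isotropic ohmic equation with correlation function $g$ that obeys detailed balance and drives the momentum distribution of a free particle to $M_\sigma$ from every initial state. For $T<T_c$ no ohmic equation with correlation function $g$ obeys detailed balance.
\end{enumerate}

In Sec.~\ref{sec:kinetic} we study the classical equation obeyed by the momentum and prove statement 1. The master equations are constructed in Sec.~\ref{sec:construct}. In Sec.~\ref{sec:fluct} we prove relaxation and determine $T_c$, which completes statement 2. Section~\ref{sec:compare} compares the equations with earlier ones, and Sec.~\ref{sec:discuss} discusses the scope of the results.

\section{Classical Kinetic Equations}
\label{sec:kinetic}

On functions of momentum the Heisenberg form of Eq.~(\ref{form}) is
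\begin{equation}
\Delta L^*[f(p)]=\int\nu(dq)\,w(p,q)\,[f(p+q)-f(p)],
\end{equation}
which generates a classical jump process. Its equilibrium flux $dJ=M_\sigma(p)w(p,q)\,dp\,\nu(dq)$ has $q$-marginal $\nu$. The dissipation is ohmic if, for some constant $\gamma$ and almost every $p$,
\begin{equation}
\int q\,w(p,q)\,\nu(dq)=-\gamma p .
\label{ohm}
\end{equation}
The Maxwell density is stationary if, for all bounded $f$,
\begin{equation}
\int[f(p+q)-f(p)]\,dJ=0 .
\label{stat}
\end{equation}
Detailed balance is the stronger requirement
\begin{equation}
M_\sigma(p)\,w(p,q)=M_\sigma(p+q)\,w(p+q,-q).
\label{db}
\end{equation}
In this section we assume only Eqs.~(\ref{ohm}) and (\ref{stat}).

Let $c_R(p)$ be the point of the ball $\{|p|\le R\}$ nearest to $p$, and let $v_R(p)=p-c_R(p)$. The map $c_R$ is 1-Lipschitz, and it is the gradient of a function $h_R\ge0$. Apply Eq.~(\ref{stat}) to $\min(h_R,n)$. The integrand is bounded by $R|q|$, so we may let $n\to\infty$. Subtracting $\int q\cdot c_R(p)\,dJ$ and using Eq.~(\ref{ohm}) gives
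\begin{equation}
\int dJ\int_0^1dt\;q\cdot[c_R(p+tq)-c_R(p)]=\gamma\int M_\sigma\,p\cdot c_R\,dp .
\label{huber}
\end{equation}
The integrand on the left is bounded by $q^2$. The limit $R\to\infty$ therefore gives the Einstein relation
\begin{equation}
D=\gamma\sigma^2 .
\label{einstein}
\end{equation}
Subtracting Eq.~(\ref{huber}) from its limit, we find
\begin{equation}
\int dJ\int_0^1dt\;q\cdot[v_R(p+tq)-v_R(p)]=\gamma E_R,\qquad
E_R=\int M_\sigma\,|p|\,(|p|-R)_+\,dp ,
\label{outer}
\end{equation}
where $s_+=\max(s,0)$. For every $\theta<1$ we have $E_R=O(e^{-\theta R^2/2\sigma^2})$.

Two values of $c_R$ differ by at most $2R$, so the integrand in Eq.~(\ref{outer}) is at least $|q|(t|q|-2R)_+$. Hence
\begin{equation}
\int(|q|-2R)_+^2\,\nu(dq)\le2\gamma E_R .
\end{equation}
In particular $\nu(|q|>2R+\sigma)\le2\gamma E_R/\sigma^2$, and so
\begin{equation}
\int e^{\epsilon q^2}\nu(dq)<\infty\qquad\text{for all }\epsilon<\frac1{8\sigma^2}.
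\label{tail}
\end{equation}
This proves (A).

Now let $d=1$ and put $\Delta v=v_R(p+q)-v_R(p)$. Since $0\le v_R'\le1$, the inner integral in Eq.~(\ref{outer}) satisfies
\[
\int_p^{p+q}[v_R(s)-v_R(p)]\,ds\ge\int_p^{p+q}[v_R(s)-v_R(p)]\,v_R'(s)\,ds=\tfrac12(\Delta v)^2 .
\]
Thus $\int(\Delta v)^2dJ\le2\gamma E_R$. We apply Eq.~(\ref{stat}) to $f=c_R(p)e^{ikp}$, for which
\[
f(p+q)-f(p)=e^{ikp}\big[q-\Delta v+c_R(p+q)(e^{ikq}-1)\big].
\]
By Eqs.~(\ref{ohm}) and (\ref{einstein}), $\int qe^{ikp}dJ=-iDk\,e^{-\sigma^2k^2/2}$. The Schwarz inequality for the other two terms gives
\begin{equation}
D|k|\,e^{-\sigma^2k^2/2}\le\sqrt{2\Gamma\gamma E_R}+R\sqrt{2\Gamma F(\hbar k)} .
\end{equation}
Choose $R=2\sigma^2|k|$. The first term on the right is then $O(e^{-3\sigma^2k^2/4})$, which is less than half the left side for large $|k|$. For large $|r|$ we obtain
\begin{equation}
F(r)\ge\frac{\gamma^2}{32\Gamma}\,e^{-\sigma^2r^2/\hbar^2}.
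\end{equation}
This proves (B), and with it statement 1.

Condition (A) makes $g$ an entire function. It excludes, for example, the Lorentzian $g\propto(1+r^2/\ell^2)^{-1}$. Condition (B) implies $F(r)>0$ for all $r\ne0$, since a zero at $r_0$ would repeat at all multiples of $r_0$. It excludes $g\propto\cos kr+\cos\xi kr$ for rational $\xi$. It allows $\xi=\sqrt2$, for which $F(r)\ge c/r^2$ at large $|r|$.

\section{Construction of the Master Equations}
\label{sec:construct}

It is convenient to describe a jump by its size $q$ and its midpoint $y=p+q/2$. For a vector field $u$ on momentum space, put
\[
\delta_qu(y)=q\cdot[u(y+q/2)-u(y-q/2)].
\]
We call $\sigma$ \emph{admissible} if there is a measurable family of probability measures $B_q$ on $\R^d$ such that
\begin{equation}
\int\nu(dq)\int B_q(dy)\,\delta_qu(y)=2D\int M_\sigma\,\nabla\!\cdot u\;dp
\label{mid}
\end{equation}
for all smooth $u$ of compact support. Since $|\delta_qu|\le q^2\,{\rm Lip}(u)$, the identity extends to all Lipschitz $u$ by cutoff, mollification and dominated convergence. Identities of this type are the basis of Stein's method of exchangeable pairs \cite{Stein,GR}. Our task is the inverse one, in which the law of $q$ is prescribed and the pair must be found.

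An ohmic equation with detailed balance makes $\sigma$ admissible. Indeed, Eqs.~(\ref{ohm}) and (\ref{einstein}) give $\int q\cdot u(p)\,dJ=-D\int M_\sigma\nabla\!\cdot u\,dp$, and by Eq.~(\ref{db}) the integral $\int q\cdot u(p+q)\,dJ$ has the opposite value.

Conversely, suppose that $B_q$ solves Eq.~(\ref{mid}) at $\sigma_0$. Averaging over $O(d)$ and over $q\to-q$, we may take the solution to be isotropic with $B_{-q}=B_q$. For any $\sigma>\sigma_0$, define
\begin{equation}
w(p,q)=\frac{j_q(p+q/2)}{M_\sigma(p)},\qquad j_q=B_q*M_\tau,\qquad\tau^2=\sigma^2-\sigma_0^2 .
\label{rate}
\end{equation}
This rate is strictly positive and smooth in $p$, and it satisfies Eqs.~(\ref{norm}) and (\ref{db}). To find the friction, insert $u(y)=e\,M_\tau(p-y)$, with $e$ a constant vector, into Eq.~(\ref{mid}) at $\sigma_0$. The result is
\begin{equation}
M_\sigma(p)\int q\,w\,\nu(dq)=\frac12\int q\,[j_q(p+q/2)-j_q(p-q/2)]\,\nu(dq)=D\,\nabla M_\sigma(p).
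\end{equation}
This is Eq.~(\ref{ohm}) with $\gamma=D/\sigma^2$.

One solution of Eq.~(\ref{mid}) thus gives a model at every higher temperature. We define $\sigma_c$ as the infimum of the admissible values, and $T_c=\sigma_c^2/mk_B$. We must show that (A) and (B) make $\sigma_c$ finite. For this purpose introduce the probability measure
\begin{equation}
\pi(dq)=\frac{q^2\,\nu(dq)}{2dD}.
\end{equation}
Let $Z=|q|/2$ with $q$ drawn from $\pi$, and let $\chi>0$ be a random variable with density proportional to $s^{d+1}e^{-s^2/2}$.

\emph{Two or more dimensions.} We show that $\sigma$ is admissible whenever there is an $a\in[0,\sigma\sqrt d\,]$ such that
\begin{equation}
\Prob(Z>t)\le\Prob\big(\sigma\chi>\max(t,2a)\big)\qquad\text{for all }t\ge a .
\label{suff}
\end{equation}
Let $n$ be a uniformly distributed unit vector and put $A_s=s^{-1}\E[n\cdot u(sn)]$. Integration by parts gives $\int M_\sigma\nabla\!\cdot u\,dp=d\,\E A_{\sigma\chi}$. Equation (\ref{mid}) therefore asks for a random pair of momenta $(p,p')$ such that $q=p'-p$ has law $\pi$ and
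\begin{equation}
\E\,\frac{q\cdot[u(p')-u(p)]}{q^2}=\int_0^\infty A_s\,s\,\phi(s)\,ds .
\label{radial}
\end{equation}
Here $\phi(s)\propto s^de^{-s^2/2\sigma^2}$, normalized so that $s\phi(s)$ is the density of $\sigma\chi$. The measure $B_q$ is then the conditional law of $(p+p')/2$ given $q$.

We use two kinds of isotropic pairs with a fixed value $|q|=2z$.

An \emph{elastic} pair is a chord of length $2z$ of the sphere of radius $s\ge z$, rotated by a uniformly distributed element of $O(d)$. Such chords exist because $d\ge2$. By symmetry $\E[q|p]$ is parallel to $p$, and $q\cdot p=-q^2/2$. Hence $\E[q|p]=-q^2p/2s^2$, and likewise $\E[q|p']=q^2p'/2s^2$. The left side of Eq.~(\ref{radial}) equals $A_s$.

A \emph{head-on} pair is $p=-sn$, $p'=s'n$, with $s+s'=2z$. Now the left side equals $(sA_s+s'A_{s'})/2z$.

Head-on pairs are needed for slow particles, which cannot take up a large momentum elastically. The function $\phi$ increases on $[0,a]$. Moreover $\phi(a-t)\le\phi(a+t)$ for $0\le t<a$, because
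\[
d\ln\frac{a+t}{a-t}\ge\frac{2d\,t}{a}\ge\frac{2at}{\sigma^2}.
\]
Define the core $\phi_0(s)=\phi(\min(s,2a-s))$ for $0<s<2a$, and $\phi_0=0$ elsewhere. Then $\phi_0\le\phi$, with equality on $(0,a]$, and
\begin{equation}
\phi_0(2z-s)\ge\phi_0(s)\qquad\text{for }0<s<z\le a .
\label{core}
\end{equation}
Fix any $z\le a$. Take head-on pairs with weight $2z\,\phi_0(s)\,ds$ for $0<s<z$, and elastic pairs with weight $s[\phi_0(s)-\phi_0(2z-s)]\,ds$ for $s>z$. The second weight is nonnegative by Eq.~(\ref{core}). This mixture has total weight $\int s\phi_0\,ds$ and contributes exactly $\int A_s\,s\phi_0\,ds$, whatever the value of $z$.

Now draw $s$ from the law of $\sigma\chi$. Put $W=a$ with probability $\phi_0(s)/\phi(s)$, and $W=s$ otherwise. Then $W\ge a$ and $\Prob(W>t)\ge\Prob(\sigma\chi>\max(t,2a))$. By Eq.~(\ref{suff}), $W$ is stochastically larger than $Z$. Representing both as nondecreasing functions of one uniform variable gives $Z\le W$. If $W>a$, we use the elastic pair with $z=Z$ and $s=W$. If $W=a$, we use the normalized core mixture with $z=Z$. The two cases contribute $\int A_s\,s(\phi-\phi_0)\,ds$ and $\int A_s\,s\phi_0\,ds$, so Eq.~(\ref{radial}) holds. The vector $q$ is isotropic with $|q|=2Z$, so its law is $\pi$. This proves the claim.

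With $a=\sigma\sqrt d$, Eq.~(\ref{suff}) follows from the simpler condition
\begin{equation}
\Prob(Z>t)\le\Prob(\sigma\chi>2t)\qquad\text{for all }t\ge\sigma\sqrt d .
\label{suff2}
\end{equation}
The right side is at least $e^{-2t^2/\sigma^2}$. Under (A) the left side is $O(e^{-\epsilon t^2})$. Hence every sufficiently large $\sigma$ is admissible.

\emph{One dimension.} Here we regard $\pi$ as the law of $|q|$. Let $U_q$ be the uniform density on $[-q/2,q/2]$. Since $\delta_qu=q^2\,U_q*u'$, it suffices to solve
\begin{equation}
\int\pi(dq)\,U_q*B_q=M_\sigma .
\label{mix}
\end{equation}
Particular decompositions of a Gaussian into uniform densities are familiar \cite{Wilson}. We need one with a prescribed law of lengths. The difficulty is that the Fourier transform $\hat U_q(k)=\sin(qk/2)/(qk/2)$ has zeros, whereas $\hat M_\sigma$ has none. At these zeros other lengths must make up the deficit.

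By (A), choose $\epsilon>0$ and an interval $I=[q_1,q_2]$, with $q_1>0$, such that $\int_{q\notin I}e^{\epsilon q^2}\pi(dq)\le1/6$. By (B) and the continuity and positivity of $F$, there is a $C_1$ such that
\begin{equation}
S(k)\equiv\int\hat U_q(k)^2\,\pi(dq)=\frac{F(\hbar k)}{Dk^2}\ge e^{-C_1k^2}\qquad\text{for }|k|\ge2\pi/q_2 .
\label{Sbound}
\end{equation}
Below, $\sigma$ is large, and $K,c$ denote positive constants independent of $\sigma$ and of the lengths.

Let $G=M_{\sigma/\sqrt2}$ and
\[
N=\frac1{\pi(I)}\Big[M_\sigma-\int_{q\notin I}\pi(dq)\,U_q*G\Big].
\]
The function $N$ is even, has integral one, and satisfies $|\hat N(k)|\le2e^{-\sigma^2k^2/4}$. We have
\[
G(p-y)+G(p+y)=2G(p)\,e^{-y^2/\sigma^2}\cosh(2py/\sigma^2),\qquad
G(p-y)\le\sqrt2\,e^{y^2/\sigma^2}M_\sigma(p).
\]
For $p\ge0$ these give
\[
-(U_q*G)'(p)\le\frac{2p}{\sigma^2}\,(U_q*G)(p)\le2\sqrt2\,e^{q^2/4\sigma^2}\frac{p}{\sigma^2}M_\sigma(p).
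\]
Since $2\sqrt2/6<1/2$, it follows for $4\sigma^2\epsilon\ge1$ that
\begin{equation}
-N'(p)\ge\frac{p}{2\sigma^2}M_\sigma(p),\qquad p\ge0 .
\label{slope}
\end{equation}

For $q\in I$ and any $q'>0$, put $k_n=2\pi n/q$ and define
\begin{equation}
C_{qq'}(y)=\frac1q\Big(1-\frac{|y|}q\Big)_+\sum_{n\ne0}\frac{\hat N(k_n)\,\hat U_{q'}(k_n)}{S(k_n)}\,e^{ik_ny}.
\end{equation}
This function is real, even, Lipschitz and supported in $[-q_2,q_2]$. By Eq.~(\ref{Sbound}) and the bound on $\hat N$,
\begin{equation}
|C_{qq'}|,\ |C_{qq'}'|\le Ke^{-c\sigma^2}.
\label{small}
\end{equation}
The translates of $(1-|y|/q)_+$ by multiples of $q$ sum to one. Therefore $\hat C_{qq'}(0)=0$, and $\hat C_{qq'}(k_n)$ is the coefficient displayed in the sum. The even $C^1$ function
\[
N_q=N-\int\pi(dq')\,U_{q'}*C_{qq'}
\]
thus has integral one, and $\hat N_q(k_n)=0$ for $n\ne0$. The derivative of the subtracted term is bounded by
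\[
Ke^{-c\sigma^2}\,\pi\big(q'\ge2|p|-2q_2\big)\le K'e^{-c\sigma^2}e^{-\epsilon p^2}.
\]
For large $\sigma$, Eq.~(\ref{slope}) then gives $-N_q'(p)\ge pM_\sigma(p)/4\sigma^2$ for $p\ge q_1/2$.

We can now remove the factor $U_q$ from $N_q$. For $q\in I$ let
\begin{equation}
b_q(y)=-q\sum_{n\ge0}N_q'\big(y+(n+\tfrac12)q\big).
\end{equation}
The same sum over all integers $n$ vanishes, because all its Fourier coefficients do. Since $N_q'$ is odd, $b_q$ is even. For $y\ge0$ every term of $b_q$ is positive, so $b_q>0$ everywhere, and $b_q$ has Gaussian tails uniformly in $q$. The sum telescopes to give $b_q(y+q/2)-b_q(y-q/2)=qN_q'(y)$. Hence $U_q*b_q=N_q$, and $b_q$ is a probability density. For $q\notin I$ let $b_q=G$. In both cases $b_q\ge c\sigma^{-3}$ on $[-q_2,q_2]$; for $q\in I$ this follows from the term $n=0$.

Finally, set
\begin{equation}
B_{q'}=b_{q'}+\int_I\pi(dq)\,C_{qq'} .
\end{equation}
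By Eq.~(\ref{small}), these are probability densities for large $\sigma$. They satisfy
\[
\int\pi(dq')\,U_{q'}*B_{q'}=\int_I\pi(dq)\,N_q+\int_{q\notin I}\pi(dq)\,U_q*G+\int_I\pi(dq)\,(N-N_q)=M_\sigma ,
\]
which is Eq.~(\ref{mix}).

We have shown that $T_c<\infty$ in every dimension. With $w$ given by Eq.~(\ref{rate}) and $L_q=\sqrt{w(p,q)}$, the Schr\"odinger and Heisenberg forms of the dissipator are
\begin{align}
\Delta L[\rho]&=\int\nu(dq)\Big(e^{iq\cdot x/\hbar}L_q\,\rho\,L_q\,e^{-iq\cdot x/\hbar}-\tfrac12\{L_q^2,\rho\}\Big),
\label{schr}\\
\Delta L^*[O]&=\int\nu(dq)\Big(L_q\,e^{-iq\cdot x/\hbar}\,O\,e^{iq\cdot x/\hbar}L_q-\tfrac12\{L_q^2,O\}\Big).
\label{heis}
\end{align}
Since $[L_q,[L_q,x]]=0$, they satisfy both of the requirements imposed in Ref.~\cite{Gallis},
\begin{equation}
\Delta L^*[x]=0,\qquad\Delta L^*[p]=-\gamma p .
\end{equation}
They are also isotropic and translationally invariant, have the prescribed correlation function, and obey detailed balance.

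\section{Fluctuation, Relaxation and the Critical Temperature}
\label{sec:fluct}

The fluctuating force has strength $-\nabla^2g(0)=2dD$. With the friction constant $\eta=m\gamma$, Eq.~(\ref{einstein}) becomes
\begin{equation}
-\nabla^2g(0)=2d\,\eta\,k_BT .
\label{fdr}
\end{equation}
This is the classical fluctuation-dissipation relation, with the true equilibrium temperature. Multiplying $\nu$ by a constant leaves $T_c$ unchanged, so $\eta$ can take any positive value.

\emph{Relaxation.} Let $H=p^2/2m$. The total jump rate $\Lambda(p)=\int w\,\nu(dq)$ is positive, and it is locally bounded because $w\le M_\tau(0)/M_\sigma(p)$. We solve the master equation by the usual series in the number of jumps \cite{Davies}, with evolution $\exp[-itH/\hbar-t\Lambda(p)/2]$ between jumps. This defines a completely positive semigroup. Term by term, the momentum density of $\rho(t)$ is that of the jump process of Sec.~\ref{sec:kinetic}, killed if infinitely many jumps occur.

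By detailed balance, the sequence of momenta visited has the stationary probability density $\Lambda M_\sigma/\Gamma$, which is positive everywhere. By Poincar\'e recurrence, from almost every starting point the sequence returns infinitely often to some ball. Since $\Lambda$ is bounded there, the waiting times have an infinite sum. Every density operator has an absolutely continuous momentum distribution, so the trace is conserved.

Detailed balance also makes the transition operators $P_t$ of the process a self-adjoint contraction semigroup on $L^2(M_\sigma dp)$. By the spectral theorem, $P_t$ converges strongly to the projection onto its invariant functions. If $f$ is invariant, then $\E|f(p_t)-f(p_0)|^2=2(f,f-P_tf)=0$ in the stationary process. Since $w>0$, the paths with one jump show that $f(\cdot+q)=f$ almost everywhere, for $\nu$-almost every $q$.

The periods of $f$ therefore form a closed group containing the support of $\nu$. For $d\ge2$ this group contains a sphere, so it is $\R^d$. For $d=1$ it cannot be a lattice, because $F$ would then have a zero $r\ne0$. Hence $f$ is constant. Approximating the initial density in $L^1$ by bounded multiples of $M_\sigma$, we conclude that for every initial state
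\begin{equation}
\int\big|\langle p|\rho(t)|p\rangle-M_\sigma(p)\big|\,dp\longrightarrow0\qquad(t\to\infty).
\end{equation}

\emph{A variational criterion.} A value $\sigma$ is admissible if and only if
\begin{equation}
2D\int M_\sigma\,\nabla\!\cdot u\;dp\le\int\nu(dq)\,\sup_y\delta_qu(y)
\label{dual}
\end{equation}
for all smooth $u$ of compact support. Thus $T_c$ is exactly the supremum of the temperatures at which some $u$ violates Eq.~(\ref{dual}).

Necessity is immediate from Eq.~(\ref{mid}). For sufficiency we use a separation argument in the manner of Strassen \cite{Strassen}. Let ${\cal K}$ be the set of positive measures $\mu(dy,dq)$ whose $q$-marginal is at most $\nu$. It is convex and vaguely compact. Each functional $\mu\mapsto\int\delta_qu\,d\mu$ is continuous on ${\cal K}$, because the integrand has compact support in $y$ for bounded $q$, and is bounded by a multiple of $q^2$. The linear forms $u\mapsto\int\delta_qu\,d\mu$ therefore make up a convex set that is compact for pointwise convergence.

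Suppose that the form $u\mapsto2D\int M_\sigma\nabla\!\cdot u\,dp$ lies outside this set. By the Hahn-Banach theorem, its value at some $u$ exceeds $\sup_{\cal K}\int\delta_qu\,d\mu$. That supremum is the right side of Eq.~(\ref{dual}), as one sees by choosing a nearly optimal $y$ for each $q$ from a countable dense set. This contradicts Eq.~(\ref{dual}). Hence some $\mu\in{\cal K}$ reproduces the form. Extending the identity to $u(p)=p$ gives $\int q^2d\mu=2dD$, so the marginal of $\mu$ is all of $\nu$. Its conditional laws are the required $B_q$.

\emph{Explicit bounds.} Take $u=v_R$ in Eq.~(\ref{mid}). We have $\delta_qv_R\ge|q|(|q|-2R)_+$ and $\int M_\sigma\nabla\!\cdot v_R\,dp=E_R/\sigma^2$. After division by $2dD$, every admissible $\sigma$ is seen to satisfy
\begin{equation}
\E\Big(1-\frac RZ\Big)_+\le\E\Big(1-\frac R{\sigma\chi}\Big)_+\qquad\text{for all }R>0 .
\label{nec}
\end{equation}
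The right side is continuous and increasing in $\sigma$, and it vanishes as $\sigma\to0$. There is therefore a least value $\sigma_->0$ satisfying Eq.~(\ref{nec}). With $T_-=\sigma_-^2/mk_B$ we obtain $T_c\ge T_->0$. This completes the proof of statement 2.

For $d\ge2$ this bound is accurate up to a universal factor:
\begin{equation}
T_-\le T_c\le\Big(\frac{6d}{3d-1}\Big)^2T_-<6\,T_- .
\label{six}
\end{equation}
To prove this, choose units with $\sigma_-=1$ and put $\kappa=6d/(3d-1)$. For $R\ge2\sqrt d$ let $\bar R=\E[\chi\,|\,\chi>R]$. Markov's inequality, Eq.~(\ref{nec}) and Jensen's inequality give
\[
(1-R/\bar R)\,\Prob(Z>\bar R)\le\E(1-R/\chi)_+\le(1-R/\bar R)\,\Prob(\chi>R).
\]
Beyond $R$, the logarithmic derivative of the density of $\chi$ is at most $-(R^2-d-1)/R$. Comparison with an exponential law gives
\[
\bar R\le R+\frac{R}{R^2-d-1}\le\frac{\kappa R}{2}.
\]
Hence $\Prob(Z>\kappa R/2)\le\Prob(\chi>R)$. With $t=\kappa R/2$ this is Eq.~(\ref{suff2}) for $\sigma=\kappa$, and Eq.~(\ref{six}) follows.

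The bounds can be much closer. For monochromatic noise in three dimensions, $g\propto\sin(k|r|)/k|r|$, we have $Z=\hbar k/2$. The limit $R\to0$ of Eq.~(\ref{nec}) requires $\sigma\ge Z\,\E\chi^{-1}=Z\sqrt{8/9\pi}$. Equation (\ref{suff}) holds with $a=Z=\sigma\sqrt3$. Therefore
\begin{equation}
\frac{2}{9\pi}\le\frac{mk_BT_c}{\hbar^2k^2}\le\frac1{12}.
\end{equation}

\emph{Exact values.} Consider Gaussian-smeared noise in $d\ge2$,
\begin{equation}
\nu(dq)=e^{-\ell^2q^2/\hbar^2}\,h(|q|)\,dq ,
\label{smear}
\end{equation}
where $h$ is positive and nonincreasing, and $\ln h(s)=o(s^2)$ as $s\to\infty$. The CSL kernel has constant $h$, and the DP kernel has $d=3$ and $h\propto q^{-2}$ \cite{DiB}. Put $\sigma_0^2=\hbar^2/8\ell^2$. The density of $Z$ divided by that of $\sigma_0\chi$ is proportional to $h(2z)$, which is nonincreasing. Hence $Z$ is stochastically smaller than $\sigma_0\chi$, and Eq.~(\ref{suff}) holds at $\sigma_0$ with $a=0$. On the other hand, Eq.~(\ref{tail}) fails for every $\sigma<\sigma_0$. For all these kernels,
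\begin{equation}
k_BT_c=\frac{\hbar^2}{8m\ell^2}.
\label{Tc}
\end{equation}
Equation (\ref{tail}) did not use detailed balance. Below this temperature, therefore, no ohmic equation with the spectrum (\ref{smear}) even leaves the Maxwell density stationary. Equation (\ref{Tc}) also holds for $d=1$ and constant $h$, where only the pairs $p'=-p$ are needed.

For these kernels the master equation takes a simple form. Define $s(q)\ge|q|/2$ by $\Prob(\sigma_0\chi\le s(q))=\Prob(Z\le|q|/2)$, and put $\zeta^2=s(q)^2-q^2/4$. In three dimensions $B_q$ is uniform on the circle of radius $\zeta$ perpendicular to $q$, and Eq.~(\ref{rate}) becomes
\begin{equation}
w(p,q)=\frac{\sigma^3}{\tau^3}\exp\Big[\frac{p^2}{2\sigma^2}-\frac{|p+q/2|^2+\zeta^2}{2\tau^2}\Big]\,I_0\Big(\frac{\zeta|p_\perp|}{\tau^2}\Big).
\label{bessel}
\end{equation}
Here $\tau^2=mk_B(T-T_c)$, $p_\perp$ is the component of $p$ perpendicular to $q$, and $I_0$ is a modified Bessel function.

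The kinetic energy obeys a closed equation in these models. With $a=0$ all pairs are elastic, so the initial momentum $p_0$ of a pair, weighted by $q^2\nu(dq)$, has density $2Dp_0^2M_{\sigma_0}(p_0)/\sigma_0^2$. Convolution with $M_\tau$ gives $\int q^2w\,\nu(dq)=2\gamma\lambda p^2+2dD(1-\lambda)$, where $\lambda=T_c/T$. Adding the friction term $-2\gamma p^2$, we find
\begin{equation}
\Delta L^*\Big[\frac{p^2}{2m}\Big]=-2\gamma\Big(1-\frac{T_c}T\Big)\Big(\frac{p^2}{2m}-\frac d2k_BT\Big).
\label{energy}
\end{equation}

\section{Comparison with the Gallis, Dekker and Caldeira-Leggett Equations}
\label{sec:compare}

For the operators (\ref{gallis}), $\nu$ is the Maxwell average of $|\alpha-\beta\,k\cdot p|^2d^dk/\hbar$, with $q=\hbar k$. It differs by the $|\beta|^2$ term from the spectrum $|\alpha|^2$ that Gallis identifies with the noise. These operators never leave a Maxwell density stationary. Indeed, Eq.~(\ref{stat}) would require
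\[
\int w(p-q,q)\,e^{(p\cdot q-q^2/2)/\sigma^2}\nu(dq)=\int w(p,q)\,\nu(dq).
\]
Here $w$ is quadratic in $p$, so the right side is $O(1+p^2)$. By Fatou's lemma, the left side divided by $p^2$ diverges along almost every ray. Equation (\ref{schr}) keeps the symmetries and the exact friction law of those models and supplies the missing equilibrium. Equation (\ref{bessel}), in particular, gives a one-particle equation with DP noise that has linear friction, exponential energy relaxation and a thermal steady state.

For constant $h$ we have $\zeta=0$, and the transition density is proportional to $\exp[-|q+2\lambda p|^2/8\lambda\tau^2]$. This special case is the known Gaussian model \cite{KS,SVB}. In the notation of Ref.~\cite{SVB}, the equilibrium correlation length is given by $\ell^2=(1+k)r_c^2$. Lowering the temperature at fixed $r_c$ increases their parameter $k$, so that model remains above the threshold (\ref{Tc}).

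The Dekker equation with friction $\gamma$ and momentum diffusion $D$ is completely positive only if its position diffusion satisfies $D_{xx}\ge\hbar^2\gamma^2/16D$ \cite{DV}. The Caldeira-Leggett equation has $D_{xx}=0$ and violates this bound. Equation (\ref{heis}) gives $\Delta L^*[x^2]=\hbar^2\int|\nabla_pL_q|^2\nu(dq)$, and we define $2dD_{xx}$ as the Maxwell average of this function. With $P=p+q/2$,
\[
\nabla_p\ln w=\Big[\nabla\ln j_q(P)+\frac P{\sigma^2}\Big]-\frac q{2\sigma^2}.
\]
The bracket is even in $q$ at fixed $P$, so the cross term drops out of the average square. Hence
\begin{equation}
D_{xx}=\frac{\hbar^2\gamma^2}{16D}+\frac{\hbar^2}{8d}\int\nu(dq)\int j_q(P)\,\Big|\nabla\ln j_q(P)+\frac P{\sigma^2}\Big|^2dP .
\label{Dxx}
\end{equation}

Now fix one of the solutions $B_q$ of Sec.~\ref{sec:construct} and let $T\to\infty$. These solutions satisfy $\int\nu(dq)\int y^2B_q(dy)<\infty$. For $d=1$ this follows from the uniform Gaussian tails. For $d\ge2$ we have $|y|\le2W$. In the monotone coupling, $W$ is bounded on the lower half of the quantiles, while $Z$ is bounded away from zero on the upper half, and the claim follows from $\Gamma<\infty$ and $\E W^2<\infty$.

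Write $P=Y+\tau X$, where $Y$ has law $B_q$ and $X$ is an independent standard Gaussian vector. The bracket above equals
\[
\tau^{-2}\big(\E[Y|P]-\sigma_0^2P/\sigma^2\big).
\]
Isotropy and $B_{-q}=B_q$ make the law of $Y$ symmetric. Conditioning in addition on the unordered pair $\{Y,-Y\}$ gives
\[
\E\big|\E[Y|P]\big|^2\le\E\big[Y^2\tanh^2(Y\cdot P/\tau^2)\big].
\]
The $\nu$-integral of this tends to zero by dominated convergence, and so does that of $\E|\sigma_0^2P/\sigma^2|^2$. The second term of Eq.~(\ref{Dxx}) is thus $o(\sigma^{-4})$, while the first is $\hbar^2D/16\sigma^4$. Consequently
\begin{equation}
\lim_{T\to\infty}\frac{16\,D\,D_{xx}}{\hbar^2\gamma^2}=1 .
\end{equation}
For every allowed correlation function, the position diffusion of our equations approaches the Dekker minimum at high temperature.

\section{Discussion}
\label{sec:discuss}

Linear friction and thermal equilibrium together restrict the spatial structure of the noise. For isotropic noise, conditions (A) and (B) are the full restriction, and Eqs.~(\ref{rate}) and (\ref{schr}) realize every correlation function that satisfies them. The critical temperature is a quantum effect. At fixed $g$ it is proportional to $\hbar^2/m$, and it says that an exactly ohmic thermal environment cannot resolve distances much below the thermal wavelength of the particle. An environment with finer correlations must have nonlinear friction, fail to equilibrate the particle, or lie outside the Markovian class (\ref{form}).

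Some questions remain open. We have not treated anisotropic noise or the point $T=T_c$ itself. Outside the class (\ref{smear}), giving up detailed balance might lower the threshold, although Eq.~(\ref{tail}) still applies. Finally, the equilibrium considered here is that of the momentum of a free particle. An external potential leaves the friction law unchanged, but exact relaxation to the Gibbs state of a trapped particle meets a separate obstruction \cite{ZBS}, which our construction does not remove.

\end{document}
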